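\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\kbar}{\overline k}
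\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\gsp}{\mathfrak{gsp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\dv}{div}

\title[Chabauty--Kim at a single prime]{Chabauty--Kim at a single prime and the Selmer Section Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts, Kumpitsch and L\"udtke deduced the Selmer Section Conjecture for a hyperbolic curve over $\bQ$ from Kim's Conjecture at a set of primes of density~$1$. We give versions of this implication which use one prime. For an arbitrary hyperbolic curve, any one prime suffices, provided that the localisation map of the Selmer scheme has one-point fibres over the integral points. This proviso can be dropped when the prime satisfies a regularity condition. For projective curves with large Galois image and no torsion coincidences among their rational points, Kim's Conjecture alone suffices, either at one prime from a set of positive density or at an explicit finite set of primes. Behind these results is the theorem that, for every prime $p$, a Selmer section is determined by its geometrically pro-$p$ quotient.
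\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a hyperbolic curve over a number field $K$. Every rational point of $Y$ splits the exact sequence
\begin{equation}\label{eq:fes}
1\to\pi_1(Y_{\overline K})\to\pi_1(Y)\to G_K\to1,
\end{equation}
and for projective $Y$ Grothendieck's Section Conjecture asserts that, up to $\pi_1(Y_{\overline K})$-conjugacy, there are no other splittings. A proof of the analogue over $p$-adic fields has been announced \cite{OAI}. Our subject is the remaining, local-to-global, part of the problem.

\begin{defn}
A section $s$ of \eqref{eq:fes} is \emph{Selmer} if there is an adelic point $(y_v(s))_v$ of $Y$ such that $s|_{G_v}$ is the section of $y_v(s)$ for each place $v$. Given a finite set of places $S$ and a regular $S$-integral model $\cY$, it is \emph{$S$-Selmer} if moreover $y_v(s)\in\cY(\cO_v)$ for all finite $v\notin S$.
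\end{defn}

For finite $v$ the point $y_v(s)$ is unique. We identify conjugate sections, and we identify a rational point with its section.

\begin{conj}[$S$-Selmer Section Conjecture]\label{conj:ssc}
Every $S$-Selmer section is an $S$-integral point of $\cY$.
\end{conj}

Now take $K=\bQ$, and assume that the smooth compactification of $Y$ has a rational point. For a prime $p\notin S$, let $U$ be the $\bQ_p$-pro-unipotent fundamental group of $Y$. The refined Selmer scheme of $U$ (see \cite{BD} and \cite[Definition~2.16]{BKL}) fits into a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cY(\bZ_S)\arrow[r,hook]\arrow[d,"j_S"']&\cY(\bZ_p)\arrow[d,"j_p"]\\
\Sel^{\min}_{S,U}(\cY)(\bQ_p)\arrow[r,"\loc_p"]&\rH^1(G_p,U(\bQ_p)).
\end{tikzcd}
\end{equation}
The Chabauty--Kim locus $\cY(\bZ_p)^{\min}_{S,\infty}$ is the preimage under $j_p$ of the scheme-theoretic image of $\loc_p$.

\begin{conj}[Kim's Conjecture at $p$, \cite{BDCKW,BKL}]\label{conj:kim}
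$\cY(\bZ_p)^{\min}_{S,\infty}=\cY(\bZ_S)$.
\end{conj}

Betts, Kumpitsch and L\"udtke \cite[Theorem~A]{BKL}, following a line of thought begun in \cite{BS}, proved that Conjecture~\ref{conj:kim} at a set of primes of density~$1$ implies Conjecture~\ref{conj:ssc}. The density enters when a section is recovered from its local points. For projective curves, Porowski \cite{Por3} has shown that certain thinner sets of primes determine a Selmer section, but these sets are still infinite. A Chabauty--Kim computation, on the other hand, treats one prime at a time. Our first result uses a single, arbitrary prime.

\begin{thmABC}\label{thm:one}
Let $\cY/\bZ_S$ be as above and let $p\notin S$ be any prime. Suppose that
\begin{enumerate}
\item Kim's Conjecture holds at $p$; and
\item for each $z\in\cY(\bZ_S)$, the fibre of $\loc_p$ over $j_p(z)$ in \eqref{eq:square} is $\{j_S(z)\}$.
\end{enumerate}
Then the $S$-Selmer Section Conjecture holds for $\cY$.
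\end{thmABC}

Condition (2) follows from the injectivity of certain $p$-adic regulators (Remark~\ref{rem:regulators}). In two situations we can do without it. Fix a finite set of primes $T\supseteq S\cup\{p\}$ outside which $\cY$ is the complement of an \'etale divisor in a smooth proper curve. Let $F_0$ be the field cut out by $\rH^1(Y_{\overline\bQ},\bF_p)$. Let $F_{i+1}$ be the maximal elementary abelian $p$-extension of $F_i$ unramified outside $T\cup\{\infty\}$, and put $F_\infty=\bigcup_iF_i$.

\begin{thmABC}\label{thm:regular}
Suppose that $F_\infty$ has only one place above $p$. Then Kim's Conjecture at $p$ implies the $S$-Selmer Section Conjecture for $\cY$.
\end{thmABC}

Remark~\ref{rem:examples} gives infinite families of curves satisfying this hypothesis. These curves are rather special, whereas the next theorem concerns typical projective curves.

\begin{thmABC}\label{thm:generic}
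Let $Y=X$ be projective of genus $g\geq2$, with Jacobian $J$ and with $n\geq1$ rational points. Let $p$ be a prime, larger than a constant depending only on $g$ and $n$, such that
\begin{enumerate}
\item[(a)] $G_\bQ\to\GSp(T_pJ)$ is surjective; and
\item[(b)] $pJ(\bQ)$ contains no class $(2g-2)z-K_X$ with $z\in X(\bQ)$, and no class $z-z'$ with $z\neq z'$ in $X(\bQ)$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Let $\mathfrak P$ be a finite set of primes outside $T$ such that every element of $\Gal(F_2/F_0)$ is a Frobenius element of $F_2/\bQ$ above a prime of $\mathfrak P$. Then Kim's Conjecture at the primes of $\mathfrak P$ implies the Selmer Section Conjecture for $X$.
\item There is a set of primes of positive density such that Kim's Conjecture at any one of them implies the Selmer Section Conjecture for $X$.
\end{enumerate}
\end{thmABC}

Conditions (a) and (b) hold for all large $p$ when the Galois image is open in $\GSp_{2g}(\hat\bZ)$ and the classes in (b) have infinite order. Every set of primes of density~$1$ contains a set $\mathfrak P$ as in (1). By the effective Chebotarev theorem one may also take all primes outside $T$ up to a bound computable from $g$, $p$ and $T$.

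\begin{rem}
One would like Kim's Conjecture at an arbitrary single prime to suffice for an arbitrary curve. We do not prove this. We also do not verify Kim's Conjecture for any new curve.
\end{rem}

\subsection{From one prime to all primes}

The square \eqref{eq:square} only sees the quotient $\pi_1^{(p)}(Y)$ of $\pi_1(Y)$ in which the geometric fundamental group is replaced by its maximal pro-$p$ quotient. The three theorems above rest on the fact that, for Selmer sections, nothing is lost in this quotient.

\begin{thmABC}\label{thm:determined}
Let $Y$ be a hyperbolic curve over a number field $K$ and let $p$ be any prime. Two Selmer sections whose images in $\pi_1^{(p)}(Y)$ are conjugate over a finite extension of $K$ are equal.
\end{thmABC}

As in \cite{Por2}, we compare two sections through their reductions. This leads to a statement about finite fields.

\begin{thmABC}\label{thm:finite}
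Let $\ell\neq p$ be primes and let $X/\bF_\ell$ be a smooth projective curve of genus $\geq2$ whose Jacobian has rational $p^2$-torsion. If $x,y\in X(\bF_\ell)$ induce conjugate sections of $\pi_1^{(p)}(X)\to G_{\bF_\ell}$, then $x=y$.
\end{thmABC}

The abelianised sections only give the $p$-primary part of $x-y$ in the Jacobian; compare the large sets of primes required in \cite{ST}. We apply Tamagawa's point-counting criterion \cite{Tam97} on configuration spaces, whose use in this context goes back to Mochizuki \cite{Moc}, to extend $x\mapsto y$ to a permutation of all geometric points. The permutation preserves the $\ell$-ranks of ramified abelian coverings, invariants which were exploited by Raynaud \cite{Ray} and Tamagawa \cite{Tam03}. It therefore preserves an algebraic relation, and Zilber's trichotomy forces it to be algebraic. Reconstructing curves from the trichotomy is an idea of Zilber \cite{Zil}; for a recent anabelian use of such reconstruction theorems see \cite{Met}.

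Theorem~\ref{thm:generic} needs one more ingredient, a version of the Faltings--Serre method with coefficients in a pro-$p$ surface group.

\subsection{Overview of sections}

Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Section~\ref{sec:selmer} deduces Theorem~\ref{thm:determined}, and then Theorems~\ref{thm:one} and~\ref{thm:regular}. Section~\ref{sec:generic} proves Theorem~\ref{thm:generic}.

\section{Pro-$p$ sections over finite fields}\label{sec:finite}

Throughout this section $X$, $x$ and $y$ are as in Theorem~\ref{thm:finite}, $g$ is the genus and $J$ is the Jacobian. Put $k=\bF_\ell$, and let $k_j$ be its extension of degree $j!$. The Weil pairing shows that $p^2\mid\ell-1$. For an element $a$ of a torsion abelian group, such as $J(\kbar)$ or $\kbar^\times$, we write $a_p$ for its $p$-primary component.

\subsection{A permutation of the points}

Let $X_n\subset X^n$ be the space of $n$-tuples of distinct points. For $\bfP\in X_n(\kbar)$ and a power $q$ of $p$, let $Z_{\bfP,q}$ be the smooth completion of the maximal abelian covering of exponent $q$ of $X_{\kbar}\smallsetminus\bfP$. Let $r_q(\bfP)$ be the $\ell$-rank of its Jacobian.

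\begin{prop}\label{prop:sigma}
There is a permutation $\sigma$ of $X(\kbar)$ which preserves each $X(k_j)$, sends $x$ to $y$, and has the following properties.
\begin{enumerate}
\item $(\sigma P-P)_p=0$ in $J(\kbar)$ for all $P$.
\item For each non-constant $f\in\kbar(X)$ there are an integer $N$ prime to $p$ and a function $f'$ with $\dv f'=N\sigma(\dv f)$, such that $f'(\sigma P)_p=f(P)_p^N$ for all $P$ outside the support of $\dv f$.
\item $r_q(\sigma\bfP)=r_q(\bfP)$ for all $q$ and $\bfP$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $\bfP,\bfQ\in X_n(k_j)$ \emph{equivalent} if their sections $G_{k_j}\to\pi_1^{(p)}(X_n)$ are conjugate. The pro-$p$ homotopy sequence of $X_{n+1}\to X_n$ is short exact \cite[Proposition~2.2]{MT}. Thus $\pi_1^{(p)}(X_{k_j}\smallsetminus\bfP)$ is the preimage in $\pi_1^{(p)}(X_{n+1})$ of the image of the section of $\bfP$. Transport along a path realising an equivalence therefore gives an isomorphism
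\[
\alpha\colon\pi_1^{(p)}(X_{k_j}\smallsetminus\bfP)\xrightarrow{\sim}\pi_1^{(p)}(X_{k_j}\smallsetminus\bfQ)
\]
over $G_{k_j}$.

Let $P\in X(k_j)$ lie outside $\bfP$, and let $s_P$ be its section. An open subgroup containing the image of $s_P$ defines geometrically connected coverings of both punctured curves. By the Lefschetz formula, the number of $k_j$-points of a smooth affine curve is determined by the action of Frobenius on its $\rH^1(-,\bQ_p)$. So these two coverings have equally many $k_j$-points, and the first has at least one. An inverse limit of non-empty finite sets is non-empty, so $\alpha\circ s_P$ is the section of a point $Q\in X(k_j)$ outside $\bfQ$. This says that $(\bfP,P)$ and $(\bfQ,Q)$ are equivalent.

Start from the equivalent tuples $(x)$ and $(y)$, and adjoin in this way the remaining points of $X(k_1)$, then those of $X(k_2)$, and so on. We obtain a map $\sigma$ which sends each finite set $X(k_j)$ injectively to itself, and such that every $\bfP\in X_n(k_j)$ is equivalent to $\sigma\bfP$.

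For (1), the Kummer class of $\sigma P-P$ vanishes in $\rH^1(k_j,T_pJ)=J(k_j)\otimes\bZ_p$.

For (2), part (1) shows that the class of $\sigma(\dv f)$ has order prime to $p$, which gives $N$ and $f'$. Let $\bfP$ list the support of $\dv f$, let $P,P'$ be two further points, and take $j$ large. An equivalence between $(\bfP,P,P')$ and its image under $\sigma$ gives a single $\alpha$ which carries the classes of $s_P,s_{P'}$ to those of $s_{\sigma P},s_{\sigma P'}$. Consider the difference of Kummer classes
\[
\alpha^*[f']-N[f]\in\rH^1(X_{k_j}\smallsetminus\bfP,\bZ_p(1)).
\]
Parallel transport preserves residues, so this class has none. Its geometric part then lies in $(T_pJ)^{G_{k_j}}=0$, so it comes from $k_j$. Hence $(f'(\sigma P)/f(P)^N)_p$ is the same for $P$ and $P'$, and we can rescale $f'$ to make it~$1$.

For (3), the isomorphism $\alpha$ matches the Frobenius eigenvalues on $\rH^1$ of the two maximal abelian coverings of exponent $q$. The $\ell$-rank is the number of eigenvalues of weight one which are $\ell$-adic units.
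\end{proof}

\subsection{An algebraic relation among four points}

\begin{prop}\label{prop:relation}
For a suitable $q$, the locus $\cR\subset X_{4,\kbar}$ where $r_q$ is not maximal is a proper closed subset with the following property. Over some algebraically closed field $\Omega\supset\kbar$ it has a point $(P_1,\dots,P_4)$ such that the algebraic closures of $\kbar(P_1,P_2)$ and $\kbar(P_3,P_4)$ each have transcendence degree $2$ over $\kbar$, and intersect in $\kbar$.
\end{prop}

We choose $q$ by a counting argument of Raynaud. Call $\cN\in J(\kbar)$ \emph{ordinary} if it is non-trivial and Frobenius $\rH^1(\cN^{-1})\to\rH^1(\cN^{-\ell})$ is bijective.

\begin{lem}\label{lem:ordinary}
For large $q$, some orbit $O$ of $\cN\mapsto\cN^\ell$ on $J[q]$ consists of ordinary bundles.
\end{lem}

\begin{proof}
The bundles which are not ordinary lie on a divisor $\Theta\subset J$ \cite[Th\'eor\`eme~4.1.1]{Ray}. Embed $J$ by a symmetric very ample bundle, and intersect $\Theta$ with the pullbacks under $[q]$ of $g-1$ general hyperplanes through the origin. This gives $\#(\Theta\cap J[q])\leq q^{2g-2}\deg\Theta$. An orbit has at most $q$ elements, so at most $q^{2g-1}\deg\Theta$ of the $q^{2g}$ points of $J[q]$ have an orbit meeting $\Theta$.
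\end{proof}

Fix such $q$ and $O$, and put $m=(\ell-1)/p$. The pairs $(\bfP,\cL)$ with $\bfP\in X^4$ and
\[
\cL^p\cong\cO(D_\bfP),\qquad D_\bfP=P_1+P_2+(p-1)(P_3+P_4),
\]
form a finite \'etale covering of $X^4_{\kbar}$. Fix $P_0\in X(\kbar)$, and let $B$ be the component containing $b_0=((P_0,P_0,P_0,P_0),\cO(2P_0))$. Let $s$ be a section of $\cL^p$ with divisor $D_\bfP$. For $\cN\in O$ consider the semilinear map
\[
\Phi_\cN\colon\rH^1(\cL^{-1}\cN^{-1})\to\rH^1(\cL^{-1}\cN^{-\ell}),\qquad e\mapsto s^me^\ell,
\]
between spaces of dimension $g+1$. Locally on $B$ its determinant is a regular function $h_\cN$, defined up to a unit. Choose $t\in\kbar(X)$ with a simple zero at $P_0$. The functions $t_i=t(P_i)$ are coordinates on $B$ at $b_0$.

\begin{lem}\label{lem:leading}
The lowest-degree term of $h_\cN$ at $b_0$ is a non-zero multiple of
\[
H=(t_3-t_4)^{\ell-1-2m}\bigl((t_1-t_3)(t_2-t_4)\bigr)^mG(\rho),
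\]
where
\[
G(\rho)=\sum_{i=0}^m\binom mi^2\rho^i,\qquad\rho=\frac{(t_1-t_4)(t_2-t_3)}{(t_1-t_3)(t_2-t_4)}.
\]
The polynomial $G$ has a simple root $\rho_0\neq0,1$.
\end{lem}

\begin{proof}
Work over $\kbar[[t_1,\dots,t_4]]$, with maximal ideal $\fm$. Trivialise $\cN$ and $\cL$ on the formal neighbourhood of $P_0$ in such a way that
\[
s^m=\bigl((t-t_1)(t-t_2)\bigr)^m\bigl((t-t_3)(t-t_4)\bigr)^{\ell-1-m}=\sum_ic_it^i.
\]
Here $c_i$ is a form of degree $2\ell-2-i$. The principal part $t^{-i}$ defines classes $e_i$ and $e_i'$ in the source and target of $\Phi_\cN$, and
\[
\Phi_\cN(e_1)=\sum_{i\geq1}c_{\ell-i}e'_i\equiv c_{\ell-1}e_1'\pmod{\fm^\ell}.
\]
At $b_0$ the source is an extension of $\rH^1(\cN^{-1})$ by the plane with basis $e_1,e_2$, and likewise for the target. There $\Phi_\cN$ sends $e_1\mapsto0$ and $e_2\mapsto e_2'$, and it is bijective on the quotients. Its image is thus a complement to $e_1'$. Hence $h_\cN$ is congruent modulo $\fm^\ell$ to a non-zero multiple of $c_{\ell-1}$.

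To compute $c_{\ell-1}$, put $u=t-t_3$, $v=t-t_4$ and $d=t_3-t_4$, so that
\[
d(t-t_i)=(t_i-t_4)u-(t_i-t_3)v.
\]
In characteristic $\ell$, the coefficient of $t^{\ell-1}$ in $u^iv^{2\ell-2-i}$ is $d^{\ell-1}$ for $i=\ell-1$ and is zero otherwise. So $c_{\ell-1}$ is $d^{\ell-1-2m}$ times the coefficient of $u^mv^m$ in $\prod_{i=1,2}((t_i-t_4)u-(t_i-t_3)v)^m$. This gives $c_{\ell-1}=(-1)^mH$.

Finally, $G(0)=1$, and $G(1)=\binom{2m}m\neq0$ because $2m<\ell$. Moreover
\[
\rho(1-\rho)G''+(1+(2m-1)\rho)G'-m^2G=0.
\]
Since $1\leq\deg G<\ell$, the polynomial $G$ has roots and all of them are simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
The number $r_q(\bfP)$ is the stable rank of Frobenius on $\rH^1(Z_{\bfP,q},\cO)$. This space decomposes according to the characters $\chi$ of the covering group, and Frobenius sends the $\chi$-part to the $\chi^\ell$-part. So $r_q$ is a sum of contributions from orbits of characters. \'Etale locally on $X_4$ each contribution is lower semicontinuous, and hence $\cR$ is closed and proper.

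For $(\bfP,\cL)\in B$ with $\bfP\in X_4$, one of these contributions is the stable rank of $\bigoplus_{\cN\in O}\Phi_\cN$. By Lemma~\ref{lem:leading} this map is generically bijective. Fix $\cN\in O$ and put $h=h_\cN$. It follows that every zero of $h$ lying over $X_4$ lies over $\cR$.

Blow up $b_0$. In the exceptional $\mathbb P^3$, the equation $\rho=\rho_0$ defines an irreducible quadric. The local ring of the blow-up at its generic point is regular with parameters $t_4$ and $h/t_4^{\ell-1}$, because $\rho_0$ is a simple root. The quotient by the second parameter is a discrete valuation ring. Let $E$ be its fraction field. It has transcendence degree $3$, and in it $h=0$ while the $t_i$ are distinct. We obtain a point $(P_1,\dots,P_4)\in\cR(E)$.

The differentials $dt_i$ span the three-dimensional space $\Omega_{E/\kbar}$ and satisfy $\sum h_i\,dt_i=0$, where $h_i=\partial h/\partial t_i$. The residue of $h_i/t_4^{\ell-2}$ is the restriction of $t_4^{2-\ell}\partial H/\partial t_i$ to the quadric. These four restrictions are proportional to those of $t_4\,\partial\log\rho/\partial t_i$, and none is zero. So any three of the $dt_i$ are linearly independent, which gives the assertion about transcendence degrees. Moreover, the residue of $h_3/h_4$ is
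\[
-\frac{(t_1-t_4)(t_2-t_4)}{(t_1-t_3)(t_2-t_3)}=-\rho_0^{-1}\Bigl(\frac{t_1-t_4}{t_1-t_3}\Bigr)^2.
\]
This is transcendental over $\kbar(t_3/t_4)$, the residue field of the subfield $\kbar(t_3,t_4)$. Therefore $h_3/h_4$ is transcendental over $\kbar(t_3,t_4)$.

Suppose that some $e\in\overline E\smallsetminus\kbar$ is algebraic over both $\kbar(t_1,t_2)$ and $\kbar(t_3,t_4)$. Replacing $e$ by $e^{\ell^i}$ for a suitable $i\in\bZ$, we may assume that $e$ is separable over $E$ and $de\neq0$. Differentiating irreducible equations for $e$ over the two subfields gives
\[
de=a_1\,dt_1+a_2\,dt_2=a_3\,dt_3+a_4\,dt_4,
\]
with $a_3,a_4$ algebraic over $\kbar(t_3,t_4)$. The relation among the $dt_i$ is unique up to scaling, so $h_3/h_4=a_3/a_4$. This is a contradiction.
\end{proof}

\subsection{Algebraicity of the permutation}

Consider the first-order structure $\cM=(X(\kbar),\cR)$. It is strongly minimal, being a reduct of an irreducible curve, and $\sigma$ is an automorphism of it by Proposition~\ref{prop:sigma}(3). We use three results from model theory.
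\begin{itemize}
\item A locally modular strongly minimal structure is one-based. That is, in a saturated model and over any parameter set, any two tuples $a,b$ are independent over $\mathrm{acl}^{\mathrm{eq}}(a)\cap\mathrm{acl}^{\mathrm{eq}}(b)$ \cite[Chapter~2]{Pil}.
\item If an irreducible curve over an algebraically closed field, equipped with some constructible relations, is not locally modular, then it interprets an infinite field, using parameters \cite{HS,CHY}.
\item An infinite field interpretable in an algebraically closed field is definably isomorphic to that field \cite[Theorem~4.15]{Poi}.
\end{itemize}

\begin{prop}\label{prop:curve}
There is $\psi\in\Gal(\kbar/k)$ such that the graph of $\psi^{-1}\sigma$ is contained in a one-dimensional closed subset of $X_{\kbar}\times X_{\kbar}$.
\end{prop}

\begin{proof}
We first show that $\cM$ is not locally modular. Take the point of Proposition~\ref{prop:relation}, with $\Omega$ saturated, and put $a=(P_1,P_2)$ and $b=(P_3,P_4)$. Work in the elementary extension $(X(\Omega),\cR)$, over the parameter set $X(\kbar)$. The tuple $a$ has rank $2$. It has rank at most $1$ over $b$, because the fibre of $\cR$ over $b$ has dimension at most $1$. So $a$ and $b$ are dependent. On the other hand, an imaginary of this structure which is algebraic over both $a$ and $b$ has the same property in the field $\Omega$. By elimination of imaginaries in $\Omega$ it is defined over $\kbar$, and so it belongs to $\cM^{\mathrm{eq}}$. Hence $\cM$ is not one-based.

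Consequently $\cM$ interprets a field $F$ admitting a constructible isomorphism $\iota\colon F\to\kbar$. Like every set of rank one interpretable in a strongly minimal structure, $F$ is non-orthogonal to the universe. So there is an $\cM$-definable relation $R\subset X(\kbar)\times F$ whose two projections have finite fibres and whose image in $X(\kbar)$ is cofinite.

The automorphism $\sigma$ carries $(F,R)$ to another such pair $(F',R')$. Choose a constructible isomorphism $\iota'\colon F'\to\kbar$. Then $\psi=\iota'\sigma\iota^{-1}$ is an automorphism of the field $\kbar$. Use $\iota$ and $\iota'$ to regard $R$ and $R'$ as constructible subsets of $X\times\mathbb A^1$. If $(P,e)\in R$, then $(\psi^{-1}\sigma P,e)\in\psi^{-1}R'$. So all but finitely many points of the graph of $\psi^{-1}\sigma$ lie in the composite of two finite-to-finite constructible correspondences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
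Put $\tau=\psi^{-1}\sigma$. It permutes each $X(k_j)$. By Proposition~\ref{prop:curve}, there are $\delta>0$ and an irreducible curve in $X\times X$ which, for infinitely many $j$, contains at least $\delta|k_j|$ smooth points $(P,\tau P)$ with $P\in X(k_j)$. Let $C$ be its normalisation, and let $C_j\subset C(k_j)$ be the set of these points. The projections $\pi_1,\pi_2\colon C\to X$ are non-constant because $\tau$ is bijective. Let $\psi^{-1}$ act on $\mu_{p^\infty}$ through $u\in\bZ_p^\times$. We claim that
\begin{equation}\label{eq:divisors}
\pi_2^*\tau(D)=u\,\pi_1^*D\quad\text{in }\mathrm{Div}(C)\otimes\bZ_p
\end{equation}
for every divisor $D$ of degree zero.

Since $J(\kbar)$ is torsion, we may assume that $D=\dv f$. Take $N$ and $f'$ from Proposition~\ref{prop:sigma}(2), and let $f''$ be the conjugate of $f'$ under $\psi^{-1}$. Then $\dv f''=N\tau(D)$ and $f''(\tau P)_p=f(P)_p^{Nu}$. Suppose that the difference of the two sides of \eqref{eq:divisors} has a coefficient of finite $p$-adic valuation $e$. Choose $i>e$ with $p^{e-i}<\delta$, choose an integer $u_i\equiv u\pmod{p^i}$, and put
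\[
w=\pi_2^*f''/\pi_1^*f^{Nu_i}.
\]
For large $j$, the values of $w$ on $C_j$ lie, with boundedly many exceptions, in $(k_j^\times)^{p^i}$. So the covering of $C$ obtained by extracting a $p^i$th root of $w$ has at least $p^i\delta|k_j|-O(1)$ rational points, for infinitely many $j$. But this covering has at most $p^e$ geometric components, so by the Weil bound it has at most $p^e|k_j|+O(|k_j|^{1/2})$ rational points. This contradiction proves \eqref{eq:divisors}.

Comparing supports in \eqref{eq:divisors} for $D=P-Q$, and varying $Q$, gives $\pi_2^{-1}(\tau P)=\pi_1^{-1}(P)$ for every $P$. Thus the image of $C$ in $X\times X$ is the graph of $\tau$. Both projections of this image are bijective, so each $\pi_i$ is an isomorphism followed by a power of Frobenius. Hence $\sigma=\beta\psi'$ with $\beta\in\Aut(X_{\kbar})$ and $\psi'\in\Gal(\kbar/k)$.

By Proposition~\ref{prop:sigma}(1), $\beta\psi'$ acts trivially on $J[p^\infty]$. By hypothesis $\psi'$ acts trivially on $J[p^2]$, so $\beta$ does too. An automorphism of finite order of $J$ which is trivial on $J[p^2]$ is trivial, and $\Aut(X_{\kbar})$ acts faithfully on $J$. So $\beta=1$, and $y=\psi'x=x$.
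\end{proof}

\section{Selmer sections and Chabauty--Kim at one prime}\label{sec:selmer}

From now on $\Delta$ denotes the maximal pro-$p$ quotient of $\pi_1(Y_{\overline K})$, $X$ is the smooth compactification of $Y$, and $J$ is its Jacobian. Given representatives of two sections $s$ and $t$, we write $s=c\cdot t$ in $\pi_1^{(p)}(Y)$. Then $c\colon G_K\to\Delta$ is a cocycle for the action of $G_K$ on $\Delta$ defined by $t$.

\subsection{Recovering a section from its pro-$p$ quotient}

\begin{proof}[Proof of Theorem~\ref{thm:determined}]
Let $s,t$ be the two sections. By Porowski's theorem \cite{Por1} (see \cite[Theorem~2.3]{BKL}), Selmer sections with the same points at all finite places are equal. So it is enough to show that $y_v(s)=y_v(t)$ for all finite $v$. For this we may enlarge $K$, and so we may assume that $c=1$.

Choose a characteristic open subgroup $\Delta'\subset\Delta$ whose covering has genus at least $2$; by Riemann--Hurwitz it suffices that the ramification index at every cusp be at least $4$. The subgroup $\Delta'\cdot t(G_K)$ defines a covering of $Y$ over $K$. Both $s$ and $t$ lift to Selmer sections of it, and the lifts have the same pro-$p$ quotient. We may therefore assume that $X$ has genus at least $2$. Enlarging $K$ again, we also assume that $J[p^2]\subset J(K)$.

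Let $v\nmid p$ be a place of good reduction for $X$ whose residue field is a prime field. These places have density $1$. By specialisation of the pro-$p$ fundamental group, the reductions of $y_v(s)$ and $y_v(t)$ on $X$ induce conjugate pro-$p$ sections. They coincide by Theorem~\ref{thm:finite}.

Now let $r$ be any prime, and let $c_r\colon G_K\to T_rJ$ be the cocycle measuring the difference of $s$ and $t$. At a finite place $v$ it represents the Kummer class of $y_v(s)-y_v(t)$. If $v\nmid r$ is as above, this point lies in the kernel of reduction, so the class is zero. By Chebotarev and compactness,
\[
c_r(\phi)\in(\phi-1)T_rJ\quad\text{for all }\phi\in G_K.
\]
In particular $c_r$ factors through the image of $G_K$ in $\Aut(T_rJ)$. This image contains a homothety $\lambda\neq1$ \cite{Bog}. After subtracting a coboundary we have $c_r(\lambda)=0$. Then $(\lambda-1)c_r(\phi)=(\phi-1)c_r(\lambda)=0$, so $c_r=0$.

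For every finite $v$ the Kummer map $J(K_v)\to\prod_r\rH^1(G_v,T_rJ)$ is injective. Hence $y_v(s)=y_v(t)$.
\end{proof}

\subsection{From the Selmer scheme to the pro-$p$ group}

We return to $K=\bQ$. Write $\gr_iU$ for the graded pieces of the descending central series of $U$.

\begin{lem}\label{lem:invariants}
We have $(\gr_iU)^{G_p}=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
Pass to a number field over which the cusps are rational. Every composition factor of $\gr_iU$ is then a subquotient of some $(V_pJ)^{\otimes a}(b)$ with $a,b\geq0$ and $a+b=i$. By Faltings' semisimplicity theorem it is a direct summand. The Weil--Deligne representation of $V_pJ$ at a place above $p$ is pure of weight $-1$ \cite{CI}. So on the kernel of the monodromy operator of $(V_pJ)^{\otimes a}(b)$ the Frobenius weights are at most $-a-2b<0$, and there are no invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
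Let $s$ be an $S$-Selmer section. Its image $\xi$ in $\rH^1(G_\bQ,U(\bQ_p))$ restricts at each prime $\ell$ to $j_\ell(y_\ell(s))$. So $\xi$ lies in the refined Selmer scheme, and $y_p(s)$ lies in the Chabauty--Kim locus, as in \cite[Lemma~2.19]{BKL}. By (1), $y_p(s)$ is a point $z\in\cY(\bZ_S)$. By (2), $\xi=j_S(z)$.

Write $s=c\cdot z$. After conjugating $s$ we may assume that $c$ is trivial on $G_p$. The equality $\xi=j_S(z)$ means that $c(\phi)=u^{-1}\phi(u)$ for some $u\in U(\bQ_p)$ and all $\phi\in G_\bQ$. Then $u$ is fixed by $G_p$, so $u=1$ by Lemma~\ref{lem:invariants}. The group $\Delta$ is a free or surface pro-$p$ group, so it embeds in $U(\bQ_p)$. Hence $c=1$, and Theorem~\ref{thm:determined} gives $s=z$.
\end{proof}

\begin{rem}\label{rem:regulators}
Let $G_T$ be the Galois group of the maximal extension of $\bQ$ unramified outside $T\cup\{\infty\}$. Condition (2) of Theorem~\ref{thm:one} holds if
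\[
\rH^1(G_T,\gr_iU)\to\rH^1(G_p,\gr_iU)
\]
is injective for every $i$. Indeed, take $z$ as basepoint, and represent a point of the fibre by a cocycle of $G_T$ which is trivial on $G_p$. If the cocycle is non-trivial, its first non-trivial graded part is a coboundary vanishing on $G_p$. This contradicts Lemma~\ref{lem:invariants}.
\end{rem}

\subsection{Regular primes}

\begin{lem}\label{lem:unramified}
Let $s=c\cdot t$, with $s$ and $t$ both $S$-Selmer. Then $c$, and the action on $\Delta$ defined by $t$, factor through $\Gal(F_\infty/\bQ)$.
\end{lem}

\begin{proof}
Together they define a homomorphism $G_\bQ\to\Delta\rtimes\Aut(\Delta)$. The automorphisms of $\Delta$ which are trivial on its Frattini quotient form a pro-$p$ group, so the image of $G_{F_0}$ is pro-$p$. For $\ell\notin T$, specialisation identifies $\pi_1^{(p)}(Y_{\bQ_\ell^{\mathrm{ur}}})$ with $\Delta\times I_\ell$, and the section of any integral point with the second factor. So the homomorphism is unramified at $\ell$.
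\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
As before, an $S$-Selmer section $s$ has $y_p(s)=z\in\cY(\bZ_S)$, and we can write $s=c\cdot z$ with $c$ trivial on $G_p$. By hypothesis $G_p$ surjects onto $\Gal(F_\infty/\bQ)$. So $c=1$ by Lemma~\ref{lem:unramified}, and $s=z$ by Theorem~\ref{thm:determined}.
\end{proof}

\begin{rem}\label{rem:examples}
Let $p\geq5$ be a regular prime, and let $q$ be a prime generating $(\bZ/p^2)^\times$. Then $q$ is inert in $\bQ(\mu_p)$, and $\mu_p$ is the $p$-part of the multiplicative group of its residue field. So the ray class group of $\bQ(\mu_p)$ modulo $q$ has order prime to $p$. By the Frattini argument, the maximal pro-$p$ extension of $\bQ(\mu_p)$ unramified outside $\{p,q\}$ has one place above $p$.

Consider a curve $ax^p+by^p=cz^p$ with a rational point and with $a,b,c\in\bZ[1/pq]^\times$. It is a $\mu_p^2$-covering of the line branched at three points, with good reduction outside $T=\{p,q\}$. Its field $F_\infty$ is contained in the extension above, so Theorem~\ref{thm:regular} applies to it.
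\end{rem}

\section{Curves with large Galois image}\label{sec:generic}

We now adopt the hypotheses of Theorem~\ref{thm:generic}. Put $V=J[p]$ and $\Gamma=\Gal(F_\infty/F_0)$, a finitely generated pro-$p$ group. The idea is to test sections at Frobenius elements which act on $\Delta$, to first order, by an inner derivation plus a linear term. At such elements local conjugacy is a very strong condition.

\subsection{The graded Lie algebra}

Let $\Delta^1=\Delta$ and $\Delta^{m+1}=(\Delta^m)^p[\Delta,\Delta^m]$. Let $\fL=\bigoplus_{d\geq1}\fL_d$ be the free Lie algebra on $V$ modulo the symplectic relation $\omega=\sum_i[a_i,b_i]$. By Labute's theorem \cite{Lab}, the graded Lie algebra of $\Delta$ is $\fL[\pi]$, where $\pi$ is induced by the $p$th power map. Thus
\[
\gr_m\Delta=\Delta^m/\Delta^{m+1}=\bigoplus_{d=1}^m\pi^{m-d}\fL_d.
\]
We call $d$ the \emph{Lie degree}. The enveloping algebra of $\fL$ is $\cU=\mathrm T(V)/(\omega)$, where $\mathrm T$ denotes the tensor algebra.

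\begin{lem}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item If $W\subsetneq V$ is a subspace, then $\mathrm T(W)$ embeds in $\cU$.
\item Let $x,x'\in V$ satisfy $\langle x,x'\rangle\neq0$, and let $W$ be their span. If $a,b\in\cU$ and $[x,a]+[x',b]=0$, then $a,b\in\mathrm T(W)$.
\item The centraliser in $\fL$ of a non-zero $x\in V$ is $\bF_px$.
\end{enumerate}
\end{lem}

\begin{proof}
For any symplectic basis, the words not containing $a_1b_1$ as a factor form a basis of $\cU$, by the diamond lemma. For (1), choose the basis so that $W$ lies in the span of the letters other than $b_1$.

For (2), we may assume that $x=a_2$ and $x'=b_2$. As a $\mathrm T(W)$-bimodule,
\[
\cU=\mathrm T(W)\oplus\bigl(\mathrm T(W)\otimes R\otimes\mathrm T(W)\bigr),
\]
where $R$ is spanned by the basis words whose first and last letters are outside $W$. Suppose that $(a,b)$ has a non-zero component in the second summand, and consider its terms with the longest left factor. Their contributions to $xa+x'b$ cancel neither with each other nor with any term of $ax+bx'$. This proves (2).

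For (3), apply (2) with $b=0$. An element commuting with $x$ then lies in a free algebra having $x$ as a generator, so it is a polynomial in $x$. Lie elements of degree at least $2$ vanish in $\mathrm{Sym}\,V$, so the polynomial is a multiple of $x$.
\end{proof}

\subsection{The Galois action}

Let $t$ be a Selmer section. By Lemma~\ref{lem:unramified} it defines an action of $\Gamma$ on $\Delta$, which is trivial on $V$. For $\phi\in\Gamma$, the map $u\mapsto u^{-1}\phi(u)$ induces an $\bF_p[\pi]$-linear derivation $\tau_\phi$ of $\fL[\pi]$ of degree one. It depends additively on $\phi$, and $\phi\mapsto\tau_\phi$ is $G_\bQ$-equivariant.

Since $p$ is large in terms of $g$, we have as in characteristic zero a decomposition of $\GSp(V)$-modules
\[
\Hom(V,\fL_2)=\ad(V)\oplus V',
\]
in which $V$ is not a composition factor of $V'$. Accordingly we write
\[
\tau_\phi|_V=\pi A_\phi+\ad(x^t_\phi)+w_\phi,\qquad A_\phi\in\gsp(V),\quad x^t_\phi\in V,\quad w_\phi\in V'.
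\]
Here $\phi$ acts on $J[p^2]$ as $1+pA_\phi$. If $s=c\cdot t$, the actions defined by $s$ and $t$ differ by conjugation by $c$. So $A$ and $w$ do not depend on the section, while
\begin{equation}\label{eq:change}
x^s_\phi-x^t_\phi=c(\phi)\bmod\Delta^2.
\end{equation}
Let $\Gamma_1=\ker w$, and let $E$ be its Frattini quotient, a finite-dimensional $\bF_p$-vector space. Since $\Gamma_1$ contains the Frattini subgroup of $\Gamma$, the group $E$ is a subquotient of $\Gal(F_2/F_0)$.

\begin{lem}\label{lem:galois}
\leavevmode
\begin{enumerate}
\item If $x\colon\Gamma\to V$ is a non-zero $G_\bQ$-equivariant homomorphism, then $(x,A)\colon E\to V\oplus\gsp(V)$ is surjective.
\item The homomorphisms $x^z$, for $z\in X(\bQ)$, are non-zero and pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
The modules $V$, $V'$ and $\gsp(V)$ have pairwise no composition factor in common, as $-1\in\GSp(V)$ acts trivially on the last and by $-1$ on the others. So the image of $(x,w,A)$ is the direct sum of the images of $x$, $w$ and $A$. The first is $V$ by irreducibility, and the last is $\gsp(V)$ by (a). This proves (1).

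By \eqref{eq:change}, $x^z-x^{z'}$ is the Kummer homomorphism of $z-z'$. Also $(2g-2)x^z$ is the Kummer homomorphism of $(2g-2)z-K_X$; compare \cite{HM}. Indeed, both of the latter homomorphisms are obtained from classes in $\rH^1(\cM_{g,1},T_pJ)$ on the moduli stack of pointed curves over $\bQ$. This group embeds in its geometric counterpart, which is free of rank one \cite{Mor}. The two classes have the same non-zero restriction to a geometric fibre of $\cM_{g,1}\to\cM_g$, namely $2g-2$ times the abelianisation map, so they are equal.

As $-1\in\GSp(V)$, we have $\rH^1(\GSp(V),V)=0$. So the Kummer homomorphism on $\Gamma$ of a point of $J(\bQ)\smallsetminus pJ(\bQ)$ is non-zero. Now (2) follows from (b).
\end{proof}

\subsection{Testing conjugacy on finitely many elements}

For $s=c\cdot t$, we say that $s$ and $t$ \emph{agree at} $\phi\in\Gamma$ if $c(\phi)=u^{-1}\phi(u)$ for some $u\in\Delta$. This holds when $\phi$ is a Frobenius element above $\ell\notin T$ and $y_\ell(s)\equiv y_\ell(t)\pmod\ell$. It implies that $x^s_\phi=x^t_\phi$.

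\begin{prop}\label{prop:test}
Let $s,t$ be Selmer sections with $x^t\neq0$. Let $E'\subset E$ be the complement of at most $n$ proper subspaces. Suppose that each element of $E'$ has a representative in $\Gamma_1$ at which $s$ and $t$ agree. Then $s=t$.
\end{prop}

\begin{proof}
Write $x=x^t$. For $\phi\in E$ we have $\tau_\phi=\ad(x_\phi)+\pi A_\phi$, where the first term raises the Lie degree by one and the second preserves it. Call $\phi$ \emph{good} if $\phi\in E'$, $x_\phi\neq0$ and $\det A_\phi\neq0$.

If $\phi$ is good, then $\tau_\phi$ is injective. To see this, take a non-zero element of its kernel in $\gr_m\Delta$. Its part of top Lie degree commutes with $x_\phi$. By Lemma~\ref{lem:algebra}(3), the element is a multiple of $\pi^{m-1}x_\phi$. But $A_\phi x_\phi\neq0$.

Call good elements $\phi,\phi'$ \emph{compatible} if $\phi+\phi'$ is good, $\langle x_\phi,x_{\phi'}\rangle\neq0$, and the four vectors
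\[
A_\phi x_\phi,\quad A_\phi x_{\phi'},\quad A_{\phi'}x_\phi,\quad A_{\phi'}x_{\phi'}
\]
are linearly independent. Given good $\phi_1,\phi_2$, there is a $\phi_3$ compatible with both such that $x_{\phi_3}$ is outside the span of $x_{\phi_1},x_{\phi_2}$. Indeed, $\dim V\geq4$, and an element of $\gsp(V)$ can take arbitrary values on two non-orthogonal vectors. By Lemma~\ref{lem:galois}(1), each requirement on $\phi_3$ is therefore implied by the non-vanishing of a non-zero polynomial on $E$. The product of these polynomials has degree bounded in terms of $g$ and $n$, hence less than $p$, so it is not identically zero on $E$. For the same reason the good elements span $E$.

Write $s=c\cdot t$. By \eqref{eq:change}, $c(\Gamma_1)\subset\Delta^2$. Suppose inductively that $c(\Gamma_1)\subset\Delta^m$ with $m\geq2$. Then $c$ induces a linear map $\bar c\colon E\to\gr_m\Delta$. For good $\phi$, write $c(\tilde\phi)=u^{-1}\tilde\phi(u)$ at a suitable representative $\tilde\phi$. The injectivity of $\tau_\phi$ forces $u\in\Delta^{m-1}$. Hence
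\[
\bar c(\phi)=\tau_\phi(u_\phi)\quad\text{for a unique }u_\phi\in\gr_{m-1}\Delta.
\]

We claim that $u_\phi$ does not depend on $\phi$. If it does, let $d$ be the largest Lie degree in which the $u_\phi$ are not all equal, and let $v_\phi\in\fL_d$ be their components in that degree. For compatible $\phi,\phi'$, the linearity of $\bar c$ gives
\begin{equation}\label{eq:linear}
\tau_\phi(u_\phi-u_{\phi+\phi'})+\tau_{\phi'}(u_{\phi'}-u_{\phi+\phi'})=0.
\end{equation}
Put $a=v_\phi-v_{\phi+\phi'}$ and $b=v_{\phi'}-v_{\phi+\phi'}$. In Lie degree $d+1$, equation \eqref{eq:linear} reads $[x_\phi,a]+[x_{\phi'},b]=0$. By Lemma~\ref{lem:algebra}(2), the elements $a$, $b$ and $v_\phi-v_{\phi'}$ are non-commutative polynomials in $x_\phi$ and $x_{\phi'}$.

If $d=1$, the part of \eqref{eq:linear} of Lie degree one is $A_\phi a+A_{\phi'}b=0$. Compatibility then gives $a=b=0$, so $v_\phi=v_{\phi'}$.

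If $d\geq2$, choose $\phi''$ compatible with $\phi$ and $\phi'$, with $x_\phi,x_{\phi'},x_{\phi''}$ linearly independent. These three vectors generate a free algebra by Lemma~\ref{lem:algebra}(1). Setting $x_{\phi''}=0$ in
\[
v_\phi-v_{\phi'}=(v_\phi-v_{\phi''})+(v_{\phi''}-v_{\phi'})
\]
shows that $v_\phi-v_{\phi'}$ is a linear combination of $x_\phi^d$ and $x_{\phi'}^d$. Its image in $\mathrm{Sym}\,V$ vanishes, so again $v_\phi=v_{\phi'}$.

Any two good elements have a common compatible partner, so all the $v_\phi$ are equal. This contradicts the choice of $d$ and proves the claim.

Let $u\in\Delta^{m-1}$ lift the common value of the $u_\phi$. Conjugating $s$ by $u$ makes $\bar c$ vanish on the good elements, and hence on $E$. So we can arrange that $c(\Gamma_1)\subset\Delta^{m+1}$. The product of the successive conjugating elements converges, and in the limit $c$ is trivial on $\Gamma_1$. Theorem~\ref{thm:determined} gives $s=t$.
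\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

Recall from the proof of Theorem~\ref{thm:one} that Kim's Conjecture at $\ell$ forces $y_\ell(s)\in X(\bQ)$ for every Selmer section $s$.

\begin{proof}[Proof of (1)]
Let $s$ be a Selmer section. Every element of $\Gal(F_2/F_0)$ has a representative at which $s$ agrees with some rational point. So the Frattini quotient of $\Gamma$ is the union of the $n$ subspaces $\ker(x^s-x^z)$, for $z\in X(\bQ)$. Since $p>n$, one of these is the whole space. Thus $x^s=x^z$ for some $z$.

By Lemma~\ref{lem:galois}, for each rational point $z'\neq z$ the kernel of $x^z-x^{z'}$ on $E$ is a proper subspace. Let $E'$ be the complement of these kernels. Each element of $E'$ has a representative at which $s$ agrees with a rational point, and that point can only be $z$. Proposition~\ref{prop:test} gives $s=z$.
\end{proof}

\begin{proof}[Proof of (2)]
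Let $\Sigma$ be the set of Selmer sections $s$ with $x^s\neq0$. It contains $X(\bQ)$. By Proposition~\ref{prop:test}, a member of $\Sigma$ is determined by its reductions at the primes of a finite set $\mathfrak P$ as in (1). So $\Sigma$ is finite.

Porowski \cite[Theorem~1.5]{Por3} shows that, for two distinct Selmer sections, the set of places where their reductions coincide has density zero over some finite extension of the base field. We can therefore choose a finite Galois extension $L/\bQ$ such that the members of $\Sigma$ have pairwise distinct reductions at all primes which split completely in $L$, outside a set of density zero.

It remains to deal with the sections outside $\Sigma$. Let $\Gamma_0\subset\Gamma$ be the kernel of the action on $T_pJ$. Conjugation by $-1\in\GSp(T_pJ)$ is trivial on $\Gamma/\Gamma_0$, so no $x^z$ with $z\in X(\bQ)$ factors through this quotient. As $p>n$, there is $\phi_0\in G_\bQ$ acting trivially on $T_pJ$ with $x^z_{\phi_0}\neq0$ for all $z\in X(\bQ)$. Put $e=[L:\bQ]$ and $i=v_p(e)+1$.

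Let $s\notin\Sigma$ be Selmer, let $z\in X(\bQ)$, and write $s=c\cdot z$. By \eqref{eq:change}, the image of $c(\phi_0)$ in $T_pJ$ is non-zero modulo $p$. So the image of $c(\phi_0^e)$ is non-zero modulo $p^i$. By Lemma~\ref{lem:unramified}, all the resulting cocycles with values in $J[p^i]$ factor through one finite quotient of $G_\bQ$. Hence $\phi_0^e$ has an open neighbourhood in $G_L$, independent of $s$ and $z$, whose elements act trivially on $J[p^i]$ and on which these cocycles do not vanish. If $\ell\notin T$ has a Frobenius element in this neighbourhood, then $y_\ell(s)\notin X(\bQ)$ for every Selmer section $s\notin\Sigma$.

Such primes $\ell$ have positive density and split completely in $L$. Remove the set of density zero found above, and let $\ell$ be one of the remaining primes. If Kim's Conjecture holds at $\ell$, then every Selmer section $s$ has $y_\ell(s)=z$ for some $z\in X(\bQ)$. So $s$ lies in $\Sigma$ and has the same reduction as $z$ at $\ell$, whence $s=z$.
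\end{proof}

\begin{thebibliography}{BDCKW}

\bibitem[BDCKW]{BDCKW} J.~Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. 372 (2018).

\bibitem[BD]{BD} L.~A.~Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[BKL]{BKL} L.~A.~Betts, T.~Kumpitsch and M.~L\"udtke, \emph{Chabauty--Kim, finite descent, and the Section Conjecture for locally geometric sections}, arXiv:2305.09462.

\bibitem[BS]{BS} L.~A.~Betts and J.~Stix, \emph{Galois sections and $p$-adic period mappings}, arXiv:2204.13674.

\bibitem[Bog]{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris 290 (1980).

\bibitem[CHY]{CHY} B.~Castle, A.~Hasson and J.~Ye, \emph{Zilber's trichotomy in Hausdorff geometric structures}, arXiv:2405.02209.

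\bibitem[CI]{CI} R.~Coleman and A.~Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. 97 (1999).

\bibitem[HM]{HM} R.~Hain and M.~Matsumoto, \emph{Galois actions on fundamental groups of curves and the cycle $C-C^-$}, J. Inst. Math. Jussieu 4 (2005).

\bibitem[HS]{HS} A.~Hasson and D.~Sustretov, \emph{Incidence systems on Cartesian powers of algebraic curves}, arXiv:1702.05554.

\bibitem[Lab]{Lab} J.~Labute, \emph{Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation}, Invent. Math. 4 (1967).

\bibitem[Met]{Met} \emph{Metabelian geometry of hyperbolic curves I}, arXiv:2612.06709.

\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Absolute anabelian cuspidalizations of proper hyperbolic curves}, J. Math. Kyoto Univ. 47 (2007).

\bibitem[MT]{MT} S.~Mochizuki and A.~Tamagawa, \emph{The algebraic and anabelian geometry of configuration spaces}, Hokkaido Math. J. 37 (2008).

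\bibitem[Mor]{Mor} S.~Morita, \emph{Families of Jacobian manifolds and characteristic classes of surface bundles I}, Ann. Inst. Fourier 39 (1989).

\bibitem[OAI]{OAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, 2026.

\bibitem[Pil]{Pil} A.~Pillay, \emph{Geometric stability theory}, Oxford Logic Guides 32, 1996.

\bibitem[Poi]{Poi} B.~Poizat, \emph{Stable groups}, Math. Surveys Monogr. 87, 2001.

\bibitem[Por1]{Por1} W.~Porowski, \emph{Locally conjugate Galois sections}, arXiv:2312.08005.

\bibitem[Por2]{Por2} W.~Porowski, \emph{On reductions of Selmer sections}, arXiv:2509.15660.

\bibitem[Por3]{Por3} W.~Porowski, \emph{Families of curves separating points}, arXiv:2607.27746.

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem[ST]{ST} M.~Sa\"idi and A.~Tamagawa, \emph{A refined version of Grothendieck's anabelian conjecture for hyperbolic curves over finite fields}, J. Algebraic Geom. 27 (2018).

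\bibitem[Tam97]{Tam97} A.~Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. 109 (1997).

\bibitem[Tam03]{Tam03} A.~Tamagawa, \emph{On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$}, in Galois groups and fundamental groups, MSRI Publ. 41, 2003.

\bibitem[Zil]{Zil} B.~Zilber, \emph{A curve and its abstract Jacobian}, Int. Math. Res. Not. (2014).

\end{thebibliography}

\end{document}
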